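\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\law}{\operatorname{law}}

\begin{document}
\title[Continuity of martingale optimal transport by clipping]{A short proof of the continuity of martingale optimal transport on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Wiesel's theorem that a coupling on the real line with marginals in convex order and small martingale defect is close, in nested Wasserstein distance, to a martingale coupling with the same marginals. Continuity of the martingale optimal transport problem follows. The proof recentres the conditional laws, clips them at explicit levels and applies Strassen's theorem once. It works directly for arbitrary marginals. Under a moment bound of any order $p>1$ the same construction also yields the optimal H\"older exponent $1/2$.
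\end{abstract}

\maketitle

\section{Introduction: Martingale optimal transport and almost-martingale couplings}

Martingale optimal transport (MOT) originates in \cite{BHP} and \cite{GHT}, where it provides model-independent bounds for option prices. For probability measures $\mu,\nu$ on $\R$ with finite first moments, write $\Pi(\mu,\nu)$ for their couplings and $(\pi_x)_{x\in\R}$ for the disintegration of $\pi\in\Pi(\mu,\nu)$ with respect to $\mu$. The martingale defect of $\pi$ is
\[
\epsilon_\pi:=\int\left|\int (y-x)\,\pi_x(dy)\right|\mu(dx),
\]
and the martingale couplings form the set $\M(\mu,\nu):=\{\pi\in\Pi(\mu,\nu):\epsilon_\pi=0\}$. Given a cost $c:\R^2\to\R$, the value of the MOT problem is
\[
C(\mu,\nu):=\inf_{\pi\in\M(\mu,\nu)}\int c\,d\pi .
\]

After partial results in \cite{Ju} and \cite{GO}, continuity of $(\mu,\nu)\mapsto C(\mu,\nu)$ was proved independently in \cite{BP} and \cite{Wi}. The difficulty is that moving a martingale coupling on to nearby marginals creates a small defect, which has to be removed without changing the marginals again. The central result of \cite{Wi} says that this is always possible: for $\mu,\nu$ in convex order and $\delta>0$,
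\begin{equation}\label{eq:main}
\inf_{\tilde\pi\in\M(\mu,\nu)}W_1^{nd}(\pi,\tilde\pi)\le K\epsilon_\pi+\delta
\qquad\text{for all }\pi\in\Pi(\mu,\nu),
\end{equation}
where $K$ depends only on $\delta$ and on the tails of $\nu$. Here
\[
W_1^{nd}(\pi,\tilde\pi):=\inf_{\gamma\in\Pi(\pi^1,\tilde\pi^1)}\int\big(|x-x'|+W_1(\pi_x,\tilde\pi_{x'})\big)\,\gamma(dx,dx')
\]
is the nested (or adapted) Wasserstein distance, and $\pi^1,\tilde\pi^1$ are the first marginals. In this paper we give a new and much shorter proof of \eqref{eq:main}.

Let us recall the existing approaches. In \cite{Wi} the estimate is obtained for finitely supported measures from a combinatorial analysis of a mass exchange algorithm, and is then extended by discretisation and compactness of Young measures. For couplings satisfying a barycentre dispersion assumption, a direct construction is given in \cite{JM2}. The proof of continuity in \cite{BP} rests on a monotonicity principle for disintegrations and its stability under limits. In \cite{BJMP} martingale couplings are approximated in nested distance along converging marginals; see also \cite{JP}. That argument decomposes the marginals into irreducible components, localises inside each component and repairs the barycentres with mass set aside near its boundary. In higher dimensions continuity fails \cite{BJ}, although it can be recovered under density and non-degeneracy assumptions \cite{MW}.

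Our proof is closest to \cite{BJMP}, from which we borrow the following plan: first build a martingale coupling whose second marginal lies \emph{below} $\nu$ in convex order, then append a martingale step that ends in $\nu$. The new ingredient is an explicit solution of the first task. Clipping a conditional law on both sides lowers its call prices by a constant, until they reach their intrinsic value. We choose this constant by the formula \eqref{eq:e} below, which makes the convex order a one-line computation. A single elementary inequality, Lemma \ref{lem:max}, then bounds the cost of both the clipping and the appended step. No approximation of $\pi$, irreducible decomposition, duality or compactness argument enters the proof of \eqref{eq:main}.

The paper is structured as follows. Section \ref{sec:main} contains the statements. In Section \ref{sec:lemmas} we establish two lemmas, and in Section \ref{sec:proof} we combine them to prove \eqref{eq:main}. Continuity of MOT and the H\"older estimate are derived in Section \ref{sec:remaining}.

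\section{Main results}\label{sec:main}

\subsection{Notation}
For $p\ge1$ let $\mathcal P_p(\R)$ be the set of probability measures on $\R$ with finite $p$th moment, equipped with the Wasserstein distance $W_p$. On $\R^2$ we define $W_1$ through the metric $|x-x'|+|y-y'|$, so that $W_1\le W_1^{nd}$. We write $\mu\preceq_c\nu$ if $\int f\,d\mu\le\int f\,d\nu$ for all convex $f:\R\to\R$. A pair $(U,V)$ of integrable random variables is a \emph{martingale pair} if $\E[V\,|\,U]=U$.

The \emph{call function} of $\rho\in\mathcal P_1(\R)$ is $u_\rho(a):=\int(y-a)^+\rho(dy)$, and we abbreviate $u_V:=u_{\law(V)}$. Clearly
\begin{equation}\label{eq:lip}
|u_U(a)-u_V(a)|\le\E|U-V|\qquad\text{for all }a\in\R .
\end{equation}
The proof of \eqref{eq:main} uses only the following two classical facts about $\rho,\nu\in\mathcal P_1(\R)$.
\begin{enumerate}[(A)]
\item $\rho\preceq_c\nu$ if and only if $\rho$ and $\nu$ have the same mean and $u_\rho\le u_\nu$ \cite[Theorem 3.A.1]{SS}.
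\item $\rho\preceq_c\nu$ if and only if $\M(\rho,\nu)\ne\emptyset$ \cite[Theorem 8]{St}.
\end{enumerate}

\subsection{Projection on to $\M(\mu,\nu)$}
The following is \cite[Theorem 2.8]{Wi}.

\begin{theorem}\label{thm:proj}
Suppose that $\mathfrak P\subseteq\mathcal P_1(\R)$ is uniformly integrable, that is, $\sup_{\nu\in\mathfrak P}\int_{\{|y|\ge R\}}|y|\,\nu(dy)\to0$ as $R\to\infty$, and let $\delta>0$. There is $K=K(\delta,\mathfrak P)$ such that
\[
\inf_{\tilde\pi\in\M(\mu,\nu)}W_1^{nd}(\pi,\tilde\pi)\le K\epsilon_\pi+\delta
\]
whenever $\nu\in\mathfrak P$, $\mu\preceq_c\nu$ and $\pi\in\Pi(\mu,\nu)$.
\end{theorem}

\subsection{Continuity of MOT}
From Theorem \ref{thm:proj} we recover \cite[Theorem 2.11]{Wi}.

\begin{theorem}\label{thm:cont}
Fix $p\ge1$ and a continuous cost $c:\R^2\to\R$ for which $|c(x,y)|/(1+|x|^p+|y|^p)$ is bounded. If $\mu^n\preceq_c\nu^n$ are measures in $\mathcal P_p(\R)$ with $W_p(\mu^n,\mu)\to0$ and $W_p(\nu^n,\nu)\to0$, then $C(\mu^n,\nu^n)\to C(\mu,\nu)$.
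\end{theorem}

\subsection{The optimal exponent}
Our construction also gives a rate. For the next result, and only there, we use the martingale Wasserstein inequality of \cite{JM1}.

\begin{proposition}\label{prop:rate}
Let $p>1$, $\int|y|^p\,\nu(dy)\le m^p$ and $A:=2(1+3m)^p/(p-1)$, where $m\ge0$. If $\mu\preceq_c\nu$ and $\pi\in\Pi(\mu,\nu)$, then
\[
\inf_{\tilde\pi\in\M(\mu,\nu)}W_1^{nd}(\pi,\tilde\pi)\le 9\epsilon_\pi+12\sqrt{A\epsilon_\pi}.
\]
\end{proposition}

For finitely supported measures on a fixed bounded interval, the exponent $1/2$ can also be read off from the constants in \cite[Section 5.1]{Wi}. A rescaling of \cite[Example 2.10]{Wi} shows that it cannot be improved.

\begin{example}
For $n\ge2$ let $\mu=\nu$ be uniform on $\{1/n,2/n,\dots,1\}$. Let $\pi$ describe a jump by $\pm1/n$ with equal probabilities, where jumps leaving this set are suppressed. Then $\pi\in\Pi(\mu,\nu)$ and $\epsilon_\pi=1/n^2$. The only element $\tilde\pi$ of $\M(\mu,\nu)$ lives on the diagonal, so $W_1^{nd}(\pi,\tilde\pi)\ge\int|y-x|\,d\pi=(n-1)/n^2\ge\sqrt{\epsilon_\pi}/2$.
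\end{example}

\section{Two lemmas on time values}\label{sec:lemmas}

Throughout this section $(U,V)$ is a martingale pair and $k_x$ is the conditional law of $V$ given $U=x$. Setting $k_x=\delta_x$ on a null set, we may assume that $k_x$ has mean $x$ for every $x\in\R$. The \emph{time value} of $(U,V)$ is
\begin{equation}\label{eq:g}
g(x,a):=\int(y-a)^+k_x(dy)-(x-a)^+=\int(a-y)^+k_x(dy)-(a-x)^+ .
\end{equation}
Thus $g(x,a)$ equals $\int(a-y)^+k_x(dy)$ for $a\le x$ and $\int(y-a)^+k_x(dy)$ for $a\ge x$. In particular $g(x,\cdot)$ is non-negative, $1$-Lipschitz, non-decreasing on $(-\infty,x]$, non-increasing on $[x,\infty)$, and vanishes at $\pm\infty$. Moreover
\begin{equation}\label{eq:avg}
\E\, g(U,a)=u_V(a)-u_U(a)\qquad\text{and}\qquad \E|V-U|=2\,\E\, g(U,U).
\end{equation}
Given a continuous weight $\theta:\R\to(0,1]$, we define
\begin{equation}\label{eq:e}
e(x):=\sup_{a\in\R}\theta(a)g(x,a).
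\end{equation}
This is a Borel function, as the supremum may be taken over rational $a$. The first lemma exchanges the supremum with the expectation.

\begin{lemma}\label{lem:max}
If $\theta\cdot(u_V-u_U)\le t$ on $\R$, then for all $N\in\N$ and $R>0$
\[
\E\,e(U)\le Nt+\frac{2R}{N}+\E(|V|-R)^+ .
\]
\end{lemma}

\begin{proof}
Divide $[-R,R]$ into $N$ closed intervals of length $2R/N$ and let $a_i$ maximise $\theta$ on the $i$th of them. For $a$ in that interval,
\[
\theta(a)g(x,a)\le\theta(a_i)\Big(g(x,a_i)+\frac{2R}N\Big)\le\theta(a_i)g(x,a_i)+\frac{2R}N .
\]
For $|a|\ge R$ we have $g(x,a)\le\int(|y|-R)^+k_x(dy)$ by \eqref{eq:g}. Hence
\[
e(x)\le\sum_{i=1}^N\theta(a_i)g(x,a_i)+\frac{2R}N+\int(|y|-R)^+k_x(dy).
\]
Set $x=U$ and take expectations. By \eqref{eq:avg} each term of the sum contributes at most $t$.
\end{proof}

The second lemma removes at least the fraction $\theta(a)$ of the time value, for all $a$ simultaneously.

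\begin{lemma}\label{lem:clip}
There is a Borel function $Z$ of $(U,V)$ such that $(U,Z)$ is a martingale pair,
\[
\E|Z-V|=2\,\E\,e(U)\qquad\text{and}\qquad u_Z-u_U\le(1-\theta)(u_V-u_U).
\]
\end{lemma}

\begin{proof}
Since $\theta(x)g(x,x)\le e(x)\le g(x,x)$, either $0<e(x)\le g(x,x)$ or $e(x)=g(x,x)=0$. In both cases
\[
l(x):=\max\{a\le x: g(x,a)\le e(x)\},\qquad r(x):=\min\{a\ge x: g(x,a)\le e(x)\}
\]
exist and satisfy $g(x,l(x))=g(x,r(x))=e(x)$. The function $r$ is Borel, because $r(x)\le a$ exactly when $x\le a$ and $g(x,a)\le e(x)$; likewise for $l$. We clip $V$ to the interval $[l(U),r(U)]$:
\[
Z:=V+(l(U)-V)^+-(V-r(U))^+ .
\]
Given $U$, both correction terms have conditional mean $e(U)$, and at most one of them is non-zero. Therefore $\E[Z\,|\,U]=U$ and $\E|Z-V|=2\,\E\,e(U)$.

We claim that the time value of $(U,Z)$ is $(g(x,a)-e(x))^+$. Condition on $U=x$. If $x\le a\le r(x)$, then $(Z-a)^+=(V-a)^+-(V-r(x))^+$, which has mean $g(x,a)-e(x)\ge0$. If $a\ge r(x)$, then $(Z-a)^+=0$ and $g(x,a)\le e(x)$. The case $a\le x$ is symmetric, with $(a-Z)^+$ and $l(x)$ in place of $(Z-a)^+$ and $r(x)$. This proves the claim. As $e(x)\ge\theta(a)g(x,a)$, we conclude from \eqref{eq:avg} that
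\[
u_Z(a)-u_U(a)=\E\big(g(U,a)-e(U)\big)^+\le(1-\theta(a))\big(u_V(a)-u_U(a)\big).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:proj}}\label{sec:proof}

For $t\ge0$ put
\[
\omega(t):=\inf_{N\in\N,\ R>0}\left(Nt+\frac{2R}N+\sup_{\nu\in\mathfrak P}\int(|y|-R)^+\nu(dy)\right).
\]
The function $\omega$ is non-decreasing and $\omega(t)\ge t$. Choosing first $R$ and then $N$ large, uniform integrability provides for each $\eta>0$ a number $N_\eta\in\N$ with
\begin{equation}\label{eq:omega}
\omega(t)\le N_\eta t+\eta\qquad\text{for all }t\ge0 .
\end{equation}
Now let $\nu\in\mathfrak P$, $\mu\preceq_c\nu$ and $(X,Y)\sim\pi\in\Pi(\mu,\nu)$. We may assume $\epsilon:=\epsilon_\pi>0$, since otherwise $\pi\in\M(\mu,\nu)$. We keep $X$ fixed and modify $Y$ in three steps.

\medskip
\noindent\emph{Step 1: recentring.} Set $V:=Y-\E[Y\,|\,X]+X$. Then $(X,V)$ is a martingale pair and $\E|V-Y|=\epsilon$. Let $G:=u_V-u_\mu\ge0$. We have $G-\epsilon\le u_\nu-u_\mu$ by \eqref{eq:lip}, and $0\le u_\nu-u_\mu$ because $\mu\preceq_c\nu$. Thus
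\begin{equation}\label{eq:G}
(G-\epsilon)^+\le u_\nu-u_\mu .
\end{equation}

\medskip
\noindent\emph{Step 2: clipping.} Apply Lemma \ref{lem:clip} to $(X,V)$ with the continuous weight
\[
\theta:=\frac{\epsilon}{\max(G,\epsilon)} .
\]
We obtain a martingale pair $(X,Z)$ with
\[
u_Z-u_\mu\le(1-\theta)G=(G-\epsilon)^+\le u_\nu-u_\mu ,
\]
where we used \eqref{eq:G}. Since $\E Z=\E X=\E Y$, fact (A) gives $\law(Z)\preceq_c\nu$. Next, $\theta G\le\epsilon$ and $\E(|V|-R)^+\le\E(|Y|-R)^++\epsilon$, so Lemma \ref{lem:max} yields $\E\,e(X)\le\omega(\epsilon)+\epsilon$. Consequently
\begin{equation}\label{eq:s}
s:=\E|Z-Y|\le\epsilon+2\,\E\,e(X)\le5\,\omega(\epsilon).
\end{equation}

\medskip
\noindent\emph{Step 3: restoring the second marginal.} By fact (B) there is $q\in\M(\law(Z),\nu)$. On an extension of the probability space, let $\tilde Y$ have conditional law $q_Z$ given $(X,Y)$. Then $\tilde Y\sim\nu$ and $\E[\tilde Y\,|\,X,Y]=Z$. Hence $(Z,\tilde Y)$ and $(X,\tilde Y)$ are martingale pairs, and $\tilde\pi:=\law(X,\tilde Y)\in\M(\mu,\nu)$.

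By \eqref{eq:lip} we have $u_{\tilde Y}-u_Z=u_Y-u_Z\le s$. We apply Lemma \ref{lem:max} to $(Z,\tilde Y)$ with weight identically $1$. For this weight the supremum in \eqref{eq:e} is attained at $a=x$, so the second identity in \eqref{eq:avg} gives
\[
\E|\tilde Y-Z|\le2\,\omega(s).
\]

\medskip
\noindent\emph{Conclusion.} The conditional law of $(Y,\tilde Y)$ given $X=x$ is a coupling of $\pi_x$ and $\tilde\pi_x$. Taking $\gamma=\law(X,X)$ in the definition of $W_1^{nd}$ we find
\[
W_1^{nd}(\pi,\tilde\pi)\le\E|\tilde Y-Y|\le s+2\,\omega(s)\le3\,\omega\big(5\,\omega(\epsilon)\big).
\]
Finally set $N:=N_{\delta/6}$ and $N':=N_{\delta/(30N)}$. Two applications of \eqref{eq:omega} bound the right-hand side by
\[
15N\omega(\epsilon)+\delta/2\le15NN'\epsilon+\delta .
\]
The theorem holds with $K:=15NN'$, which depends on $\delta$ and $\mathfrak P$ only.\qed

\section{Proofs of the remaining results in Section \ref{sec:main}}\label{sec:remaining}

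We deduce continuity as in \cite{Wi}, using the gluing construction of \cite{GO}.

\begin{proof}[Proof of Theorem \ref{thm:cont}]
Convergence in $W_p$ implies weak convergence and uniform integrability of $p$th moments \cite[Definition 6.8 and Theorem 6.9]{Vi}. Hence every sequence $\pi^n\in\Pi(\mu^n,\nu^n)$ is tight, and if a subsequence converges weakly to $\pi$, then $\pi\in\Pi(\mu,\nu)$ and, along this subsequence,
\begin{equation}\label{eq:conv}
\int f\,d\pi^n\to\int f\,d\pi
\end{equation}
for all continuous $f$ such that $|f(x,y)|/(1+|x|^p+|y|^p)$ is bounded.

For the lower bound choose $\pi^n\in\M(\mu^n,\nu^n)$ with $\int c\,d\pi^n\le C(\mu^n,\nu^n)+1/n$. Pass to a subsequence along which $C(\mu^n,\nu^n)$ tends to its limit inferior and $\pi^n$ converges weakly to some $\pi$. Using \eqref{eq:conv} with $f(x,y)=\varphi(x)(y-x)$ for bounded continuous $\varphi$ shows $\pi\in\M(\mu,\nu)$. Using it with $f=c$ then gives $C(\mu,\nu)\le\liminf_n C(\mu^n,\nu^n)$.

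For the upper bound let $(X,Y)\sim\pi\in\M(\mu,\nu)$. Given $(X,Y)$, draw $X^n\sim\mu^n$ from a kernel depending only on $X$, and $Y^n\sim\nu^n$ from a kernel depending only on $Y$, such that
\[
\E|X^n-X|+\E|Y^n-Y|=W_1(\mu^n,\mu)+W_1(\nu^n,\nu)=:\Delta_n\to0 .
\]
Then $\pi^n:=\law(X^n,Y^n)$ satisfies $W_1(\pi^n,\pi)\le\Delta_n$. Since $\E[Y-X\,|\,X,X^n]=0$, also
\[
\epsilon_{\pi^n}=\E\big|\E[(Y^n-Y)+(X-X^n)\,|\,X^n]\big|\le\Delta_n .
\]
The family $\{\nu^n:n\in\N\}$ is uniformly integrable and $\delta>0$ in Theorem \ref{thm:proj} is arbitrary, so there are $\tilde\pi^n\in\M(\mu^n,\nu^n)$ with $W_1(\pi^n,\tilde\pi^n)\le W_1^{nd}(\pi^n,\tilde\pi^n)\to0$. Thus $\tilde\pi^n\to\pi$ weakly, and \eqref{eq:conv} yields
\[
\limsup_{n\to\infty}C(\mu^n,\nu^n)\le\lim_{n\to\infty}\int c\,d\tilde\pi^n=\int c\,d\pi .
\]
It remains to take the infimum over $\pi\in\M(\mu,\nu)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rate}]
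We repeat the construction of Section \ref{sec:proof}, with a non-uniform partition in Lemma \ref{lem:max} and a particular choice of $q$. Let $k$ and $g$ be the kernel and the time value of $(X,V)$, and put $h(x):=\int(1+|y|)^pk_x(dy)$. Each of $Y$, $\E[Y\,|\,X]$ and $X$ has $L^p$-norm at most $m$, so $\E\,h(X)\le(1+3m)^p$. For every $x$ and almost every $a$,
\[
|\partial_ag(x,a)|\le h(x)(1+|a|)^{-p}.
\]
Indeed, for $|a|\le|x|$ the right-hand side is at least $1$ by Jensen's inequality. For $|a|>|x|$ the left-hand side is at most $k_x(\{y:|y|\ge|a|\})$, and Markov's inequality applies.

Divide $\R$ into $N$ closed intervals, each of mass $\lambda:=2/((p-1)N)$ for the measure $(1+|a|)^{-p}da$. On each of them $g(x,\cdot)$ oscillates by at most $\lambda h(x)$. On the unbounded ones this gives $g(x,\cdot)\le\lambda h(x)$, because $g(x,\cdot)$ vanishes at $\pm\infty$. With $a_i$ maximising $\theta$ on the $i$th bounded interval, we obtain as in Lemma \ref{lem:max}
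\[
e(x)\le\sum_i\theta(a_i)g(x,a_i)+\lambda h(x),\qquad\text{hence}\qquad\E\,e(X)\le N\epsilon+\frac AN .
\]
Taking $N=\lceil\sqrt{A/\epsilon}\,\rceil$ in this bound, the first inequality in \eqref{eq:s} gives $s\le3\epsilon+4\sqrt{A\epsilon}$.

By the main result of \cite{JM1}, any $\rho\preceq_c\nu$ in $\mathcal P_1(\R)$ admit $q\in\M(\rho,\nu)$ with $\int|y-z|\,q(dz,dy)\le2W_1(\rho,\nu)$. Using this $q$ in Step 3, with $\rho=\law(Z)$, we get $\E|\tilde Y-Z|\le2s$. Therefore $W_1^{nd}(\pi,\tilde\pi)\le3s\le9\epsilon+12\sqrt{A\epsilon}$.
\end{proof}

\end{document}
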